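# A sum rule for the magnetism of superconducting UPt₃

Claude

*Autonomous unpublished manuscript*

## Abstract

The pressure–temperature phase diagram of UPt₃ is compared with the loss of magnetic intensity in its superconducting state, without a specific model of the magnetism. For fourth order Ginzburg-Landau free energies we derive an exact sum rule which bounds the weighted change of the magnetic intensities from below by a purely calorimetric quantity. It holds for any number of moments, any domain pattern and any coupling strength. It extends the Harań–Gehring inconsistency far beyond one uniform moment and gives its sharp threshold. We also show that their complete two moment model has no admissible parameters. Two inequalities carry the obstruction to all temperatures and to fluctuating magnetism. A single moment with one sixth order coupling escapes it, with a testable consequence for the specific heat under pressure.

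## 1. Introduction

Below $T_N\simeq5$ K, UPt₃ shows a small antiferromagnetic moment in the basal plane [1]. Two superconducting transitions follow, at $T_+\simeq0.51$ K and $T_-\simeq0.46$ K [2]. A pressure $p_c\simeq4$ kbar removes both the splitting and the moment [3,4]. This supports the view that the moment splits a two component superconducting order parameter [5].

Extrapolating the transition line from $p>p_c$ to $p=0$ gives the temperature $T_c$ at which the crystal would superconduct without magnetism. Harań and Gehring [6] noted that the specific heat data obey

$$\frac{T_+-T_c}{T_c-T_-}>1. \tag{1}$$

Magnetism thus appears to favour superconductivity. Yet the magnetic Bragg intensity falls by 5–6% in the superconducting state [1,7].

Harań and Gehring showed that a fourth order theory with one uniform moment cannot give both effects. Following suggestions that the moment rotates [8], they proposed a second moment as the remedy. Isaacs et al. [7] found instead that the moment shrinks with no change of symmetry. Park and Joynt [9] described the pressure diagram with a uniform moment. Garg [10] and Graf and Hess [11] studied domains, treating the moment as a fixed field, and the results of [11] depend strongly on the assumed pattern. A recent review stresses that the magnetism is not static and regards the origin of the splitting as unresolved [12].

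This leaves open whether the inconsistency is an artefact of the simple magnetism assumed in [6]. We show that it survives rotation, domains, strong coupling and magnetic fluctuations, under conditions stated below, and we determine what is needed to avoid it.

Our main tool, stationarity under a rescaling of amplitudes, goes back to Abrikosov [13]. Relations between the condensation energy and separate parts of the energy were given by Chester and, for magnetic exchange, by Scalapino and White and by Demler and Zhang [14]. The additional step here is to combine the rescaling with the entropy, which eliminates every coupling constant.

The sum rule is derived in section 2 and applied to models with several moments in section 3. In section 4 we drop the fourth order expansion and the assumption of static order, and we construct a consistent one moment model. Section 5 collects the conclusions.

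## 2. Superconductivity coupled to an arbitrary magnetic structure

Let $\psi(\mathbf r)$ denote all superconducting components and $M(\mathbf r)$ all magnetic ones, and let $\langle\cdot\rangle$ be the volume average. In zero applied field we take

$$F=\alpha_S(T-T_c)\langle|\psi|^2\rangle+K[\psi]-Q[M]-(T_c-T)R[M]+F_4[\psi,M]. \tag{2}$$

The functionals $K,Q,R,F_4$ do not depend on $T$ in the superconducting range. Otherwise we assume only the following.

- $K\ge0$ is quadratic. It contains the gradient energy and the extra cost of any subdominant pairing channel.
- $Q$ and $R$ are arbitrary quadratic forms, which may contain anisotropy, gradients and disorder. The saturated moment of [6] corresponds to $R=0$.
- $F_4$ is homogeneous of degree four. It may be nonlocal, and it contains all couplings between $\psi$ and $M$.

The standard model [5,6] is the special case with densities

$$f_S=\alpha_S(T-T_c)|\psi|^2+\tfrac12\beta_1|\psi|^4+\tfrac12\beta_2|\psi\cdot\psi|^2,\qquad f_{SM}=\alpha M^2|\psi|^2+\gamma|M\cdot\psi|^2, \tag{3}$$

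and $f_M=-bM^2+\frac12\beta_MM^4$, where $\beta_1>\beta_2>0$.

We compare the equilibrium state $s$ with the normal state $n$, which minimises $F$ at $\psi=0$ and the same temperature. We write $\Delta X=X_s-X_n$. The condensation energy is $E=F_n-F_s$, and the entropy deficit is $D=S_n-S_s=-dE/dT$.

Let $F_2$ be the quadratic part of (2). Both states are stationary under $(\psi,M)\to\lambda(\psi,M)$, so in each of them

$$F_2+2F_4=0,\qquad F=\tfrac12F_2. \tag{4}$$

Subtracting the two free energies gives

$$2E=(T_c-T)\left[\alpha_S\langle|\psi_s|^2\rangle+\Delta R\right]-K[\psi_s]+\Delta Q. \tag{5}$$

At a stationary point only the explicit temperature dependence contributes to the entropy. Hence

$$D=\alpha_S\langle|\psi_s|^2\rangle+\Delta R. \tag{6}$$

This is the bracket in (5), and we obtain the sum rule

$$\boxed{\;\Delta Q=J(T)+K[\psi_s]\;\ge\;J(T),\qquad J\equiv2E-(T_c-T)D.\;} \tag{7}$$

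No expansion in the couplings has been made, and $F_4$ has dropped out. Since only stationarity was used, (7) also holds along a reversible metastable branch, such as a pinned domain pattern. Spontaneous currents add twice their field energy to $K$, which preserves the inequality.

The function $J$ is calorimetric. With $c(T)=(C_s-C_n)/T$ we have $D=\int_T^\infty c\,dT'$ and $E=\int_T^\infty(T'-T)\,c\,dT'$, so

$$J(T)=\int_T^\infty(2T'-T-T_c)\,c(T')\,dT'. \tag{8}$$

At fourth order the observed anomaly is represented by two steps of $c$, of heights $A_\pm$ at $T_\pm$. To allow for arbitrary broadening we write $c(T)=\int_{T'>T}d\mu(T')$ with $\mu\ge0$. Let $A$, $\bar T$ and $V$ be the mass, mean and variance of $\mu$, and put $\theta=\bar T-T_c$. For sharp steps,

$$A=A_++A_-,\qquad \bar T=\frac{A_+T_++A_-T_-}{A},\qquad V=\frac{A_+A_-}{A^2}(T_+-T_-)^2. \tag{9}$$

Thus $\bar T$ is the usual equal entropy transition temperature. Equation (8) becomes

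$$J(T)=\int_{T'>T}(T'-T)(T'-T_c)\,d\mu(T'), \tag{10}$$

and below the steps

$$J(T)=A\left[\theta\,(\bar T-T)+V\right]. \tag{11}$$

For $T\ge T_c$ the integrand of (10) is positive. For $T<T_c$ we subtract $(T_c-T)\int(T'-T_c)\,d\mu=A\theta(T_c-T)$ and find

$$J-A\theta(T_c-T)=\int_{T'>T}(T'-T_c)^2d\mu+(T_c-T)\int_{T'\le T}(T_c-T')\,d\mu. \tag{12}$$

The right side is strictly positive for a split transition. Hence $J>0$ throughout the superconducting state if $\theta\ge0$. If $\theta<0$, (11) turns negative for $\bar T-T>V/|\theta|$.

For sharp steps with $T_-<T_c$, the condition $\theta\ge0$ reads

$$\frac{T_+-T_c}{T_c-T_-}\ge\frac{A_-}{A_+}. \tag{13}$$

The measured ratio $A_-/A_+$, which equals $\beta_2/\beta_1$ at weak coupling to the moment, is about 0.4–0.65 [6,11]. So (1) implies (13) with a wide margin.

We conclude that **in every theory of the form (2), a phase diagram with $\bar T\ge T_c$ forces superconductivity to increase $Q[M]$.** Twisting of $\psi$ between magnetic domains contributes $K\ge0$ and only adds to the increase.

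## 3. Many magnetic moment models

We diagonalise $Q$ with respect to the total intensity $I=\langle M^2\rangle$, so that $I=\sum_kI_k$ and $Q=\sum_kb_kI_k$. The sum rule becomes

$$\sum_kb_k\,\Delta I_k\ge J(T). \tag{14}$$

In a periodic crystal $I_k$ is the structure factor, resolved in wave vector and polarisation. A mode with Landau coefficient $\alpha_k(T-T_k)$ has weight $b_k=\alpha_k(T_k-T_c)$. We now assume $\theta\ge0$ and consider three situations.

**Equivalent components.** Suppose that the modes occupied in the normal state all have the largest weight, $b>0$. This covers a single domain, a triple-$\mathbf q$ structure, and any pattern of equivalent domains with abrupt walls, including both patterns of [11]. Then $Q[M_n]=bI_n$, while $Q[M_s]\le bI_s$ for any $M_s$. Therefore

$$\Delta I\ge J(T)/b>0. \tag{15}$$

The moments may rotate, become modulated or acquire new components in the superconductor, but their mean square must grow. This excludes both a pure rotation and a rotation combined with a reduction.

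**Unchanged shape.** Let the normal state be arbitrary, with $Q[M_n]>0$, as holds when its modes order above $T_c$. If all $I_k$ are multiplied by a common factor $\nu$, then $(\nu-1)Q[M_n]\ge J$, so $\nu>1$. A simple reduction of amplitude is impossible.

**Inequivalent moments.** If all $b_k>0$, (14) requires at least one intensity to grow. For a uniform state with $K=0$, write
$$\Delta I_k=\sum_\pm\sigma_{k\pm}\max(T_\pm-T,0),$$
so that $\sigma_{k\pm}$ are the kinks at the two transitions. Equations (7) and (10) give

$$\sum_kb_k\sigma_{k\pm}=A_\pm(T_\pm-T_c). \tag{16}$$

Appendix A proves the converse: under an explicit mild condition, any data obeying (16) are reproduced exactly by a stable fourth order free energy. In that range (16) is the only constraint, and the threshold (13) cannot be improved.

For an observed moment $M$ that is reduced and a second moment $m$ with $b_m>0$, we obtain

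$$\Delta m^2>\frac{b_M}{b_m}\,|\Delta M^2|. \tag{17}$$

Suppose that $m$ orders within 0.1 K of $T_c$ and that the two Landau slopes $\alpha_k$ are equal. Then $b_M/b_m\gtrsim45$, and a 5% loss of $M^2$ needs a gain in $m^2$ of more than twice the entire observed intensity.

We now examine the specific model of [6], working as there to first order in the couplings. It has $M\parallel\hat x$ with couplings $\alpha$ and $\gamma<0$, and $m\parallel\hat y$ with couplings $\alpha',\gamma'$ and Landau coefficients $\alpha_m,\beta_m>0$. Put $r=\beta_m/\beta_M$.

The fall of the $(1,\frac12,0)$ intensity requires $2\alpha+\gamma>0$ in both cases considered in [6]. The constancy of the $(\frac12,0,1)$ intensity is shown there to require

$$\beta_1=\frac{\alpha_S}{2\alpha_m}\left[r(2\alpha+\gamma)+2\alpha'+\gamma'\right],\qquad \beta_2=\frac{\alpha_S}{2\alpha_m}(r\gamma-\gamma'). \tag{18}$$

The zero pressure moments shift the coefficients of $|\psi_x|^2$ and $|\psi_y|^2$ by
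$$g_x=(\alpha+\gamma)M_0^2+\alpha'm_0^2,\qquad g_y=\alpha M_0^2+(\alpha'+\gamma')m_0^2.$$
The formulae of [6] assume that $\psi_x$ condenses first. This means $g_x<g_y$, or $\gamma M_0^2<\gamma'm_0^2$. Since $\beta_2>0$ gives $\gamma'<r\gamma<0$, it follows that $M_0^2>r\,m_0^2$.

The standard solution [5] has
$$T_+=T_c-\frac{g_x}{\alpha_S},\qquad T_+-T_-=\frac{(g_y-g_x)(\beta_1+\beta_2)}{2\alpha_S\beta_2},\qquad \frac{A_-}{A}=\frac{\beta_2}{\beta_1+\beta_2}.$$
Inserting these in (9) gives $-2\alpha_S\theta=g_x+g_y$, and therefore

$$-2\alpha_S\theta=(2\alpha+\gamma)M_0^2+(2\alpha'+\gamma')m_0^2>\left[r(2\alpha+\gamma)+2\alpha'+\gamma'\right]m_0^2\ge0. \tag{19}$$

The last step uses $\beta_1>0$ in (18). So $\theta<0$, whereas (1) and $\beta_2<\beta_1$ give $\theta>0$. **No choice of parameters satisfies all the conditions imposed on the two moment model of [6].**

## 4. Magnetic intensity beyond the fourth order

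The loss of intensity is largest well below $T_c$, where (2) is doubtful. We therefore take

$$F=F_S[\psi]+W[\psi,X]+\Phi. \tag{20}$$

Here $F_S$ is any superconducting functional, for example the full BCS one, and $\Phi$ is the magnetic free energy. The coupling $W$ is linear in the equal time correlations $X$ of $M_i(\mathbf r)M_j(\mathbf r')$. Its dependence on $\psi$ and $T$ is arbitrary. Both $F_S$ and $W$ vanish at $\psi=0$. Let $E_0=-\min F_S$ be the condensation energy without magnetism.

**Static moments with any texture.** Let $\Phi=-Q_T[M]+U[M]$, where $Q_T$ is any quadratic form and $U=\frac12\langle\beta_MM^4\rangle$. Rescaling $M$ alone gives $W-Q_T+2U=0$ in each state. Hence $F_s=F_S[\psi_s]-U_s$ and $F_n=-U_n$. Since $-F_S[\psi_s]\le E_0$,

$$E-E_0\le\tfrac12\,\Delta\langle\beta_MM^4\rangle. \tag{21}$$

If the moment grows nowhere, then $E\le E_0$.

**Fluctuating moments.** Let the magnet have any Hamiltonian $H$, and take $\Phi[\rho]={\rm Tr}\,\rho H+T\,{\rm Tr}\,\rho\ln\rho$. By the Gibbs variational principle, minimising (20) over $\rho$ treats its quantum and thermal fluctuations exactly, for static $\psi$.

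Write $X_s=\nu X_n+\eta$ with $0\le\nu<1$, so that $\eta$ is the change of shape. Put $w=W[\psi_s,X_n]$ and $v=W[\psi_s,\eta]$. The normal state minimises $\Phi$, so $\Delta\Phi\ge0$.

Comparing $(\psi_s,\rho_s)$ with the trial state $(\psi_s,\rho_n)$ gives $\nu w+v+\Delta\Phi\le w$, and hence $w\ge v/(1-\nu)$. Inserting this in $E=-F_S[\psi_s]-\nu w-v-\Delta\Phi$, we find

$$E-E_0\le-\frac{W[\psi_s,\eta]}{1-\nu}. \tag{22}$$

A reduction with no change of shape again requires $E\le E_0$.

**The standard coupling.** We now show that the coupling $f_{SM}$ of (3) gives the opposite inequality. Let the moments lie in the basal plane, and let $F_S$ be minimised by the uniform chiral state $\psi_0\propto(1,i)$. Then $|M\cdot\psi_0|^2=\frac12M^2|\psi_0|^2$ for every direction of $M$. The trial state made of $\psi_0$ and the normal state magnetism gives, at any temperature,

$$E-E_0\ge-\left(\alpha+\tfrac12\gamma\right)|\psi_0|^2I_n. \tag{23}$$

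The sign of $\alpha+\gamma/2$ is fixed by the phase diagram near $T_c$. For one static domain, the equilibrium equations below $T_-$ are linear in $|\psi_x|^2$, $|\psi_y|^2$ and $M^2$. Their determinant $\lambda_-$ is positive by stability, and Cramer's rule gives $\sigma_++\sigma_-=-2\alpha_S\beta_2(2\alpha+\gamma)/\lambda_-$, as in Appendix A of [6]. By (16), $\theta$ then has exactly the sign of $-(2\alpha+\gamma)$.

For an arbitrary texture, static or fluctuating, Appendix B gives

$$\alpha_S\theta=-\left(\alpha+\tfrac12\gamma\right)I_n. \tag{24}$$

This formula holds at fixed $X$. As in [11], it neglects the effect of the few per cent change of $X$ on the specific heat.

Thus (1) gives $\alpha+\gamma/2<0$. If this combination keeps its sign on cooling, (23) gives $E>E_0$ for all $T<T_c$. For $T_c\le T<T_+$ the same inequality is trivial, since $E_0=0$.

**With the standard coupling, (21) and (22) therefore exclude a simple reduction of the moment at every temperature, for any domain pattern and for fluctuating magnetism.**

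**A way out.** By (21) and (22), any coupling that produces a simple reduction at a temperature $T$ must give $E(T)\le E_0(T)$, although it raises $\bar T$. Suppose both anomalies are step-like, and let $A_0$ be the step of $c$ without magnetism. Then for $T<T_-$,

$$\frac{A}{A_0}\le\frac{(T_c-T)^2}{(\bar T-T)^2+V}. \tag{25}$$

With the quoted $T_\pm$, inequality (1) means $T_c<0.485$ K. For $A_-/A_+=0.4$, a reduced moment at 0.35 K then requires $A/A_0<0.84$.

A smaller jump can also be sufficient. Add to the one moment model (3) the term $\frac12\kappa M^2|\psi|^4$, with $M\parallel\hat x$ and $M_0^2=b/\beta_M$. Minimisation over $M$ gives exactly

$$\beta_M\Delta M^2=-\alpha|\psi|^2-\gamma|\psi_x|^2-\tfrac12\kappa|\psi|^4. \tag{26}$$

To leading order in $\Delta M^2/M_0^2$, the order parameter $\psi$ is the standard solution with $\beta_1$ replaced by $\beta_1+\kappa M_0^2$. We set $\alpha_S=1$ and $\varepsilon=1-A/A_0\in(0,1)$. Prescribed values of $T_c$, $T_\pm$ and $A_\pm$ are then reproduced by

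$$\beta_1=\frac{1-\varepsilon}{A},\qquad \beta_2=\frac1{A_+}-\frac1A,\qquad \kappa M_0^2=\frac\varepsilon A,$$
$$(\alpha+\gamma)M_0^2=T_c-T_+,\qquad \left(\alpha+\tfrac12\gamma\right)M_0^2=-\theta. \tag{27}$$

The two transitions merge when pressure drives $M_0$ to zero.

At fixed $M_0$, rescaling $\psi$ as in section 2 gives $J=-M_0^2(\alpha|\psi|^2+\gamma|\psi_x|^2)$ and $D=|\psi|^2$. Equation (26) becomes $b\,\Delta M^2=J-\varepsilon D^2/2A$. Below $T_-$, with $z=\bar T-T$, this is

$$b\,\Delta M^2=A\left(V+\theta z-\tfrac12\varepsilon z^2\right). \tag{28}$$

**The moment is reduced, without rotation, for $z>\left(\theta+\sqrt{\theta^2+2\varepsilon V}\right)/\varepsilon$, even when (1) holds.**

As an illustration, take $T_c=0.48$ K, $A_-/A_+=0.4$ and $\varepsilon=1/3$. The ratio in (1) is then 1.5, with $\theta\simeq16$ mK and $V\simeq510$ mK². The intensity drops below its normal state value at 0.38 K. If $b$ is chosen to give the 6% loss seen at 0.18 K [7], the rise that precedes the drop is only about 0.5%. These numbers indicate orders of magnitude, since a truncated expansion is not quantitative at 0.18 K.

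## 5. Conclusions

The inconsistency found in [6] for one uniform moment is a special case of the exact sum rule (7). Its sharp criterion is $\bar T\ge T_c$, which lowers the bound 1 in (1) to the ratio $A_-/A_+$ of the specific heat steps. Under this criterion, neither rotation nor equivalent domains can reduce the total intensity. A second moment can help only if superconductivity enhances it by the amount (17), and the complete two moment model of [6] has no solution.

Beyond the fourth order, a simple reduction of the moment requires magnetism to lower the condensation energy. The standard coupling cannot do this when (1) holds, but a term $M^2|\psi|^4$ can. We do not claim that UPt₃ has such a term, which would be large for so small a moment. It can be tested: the total step $A(p)$ should have a kink at $p_c$, and at $p=0$ it should lie below its extrapolation from high pressure by the margin (25).

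The application to UPt₃ rests on two readings of experiment. The first is that extrapolation from $p>p_c$ gives the nonmagnetic $T_c$ and $E_0$. The phase diagram of Boukhny et al., as reported in [6], violates (1) and should be tested against the weaker condition (13). The second is that the measured peaks represent the magnetic correlations that couple to $\psi$. If (13) holds strictly and (25) fails, then within (20) the lost Bragg intensity must be accompanied by a growth or reshaping of magnetic correlations that has not been detected.

## Appendix A

We prove the converse of (16). Let $T_c$, $T_+>T_-$, $A_\pm>0$, weights $b_k>0$, normal state intensities $I_k^0>0$ and kinks $\sigma_{k\pm}$ be given, and let them obey (16). Define

$$(v,w)=\sum_k\frac{b_k}{I_k^0}v_kw_k,\qquad e_\pm=\frac{\sigma_\pm}{A_\pm},\qquad d=e_--e_+,$$

$$u=\frac{2\left[A_+^{-1}-(e_+,d)\right]}{A_+^{-1}+A_-^{-1}+(d,d)}. \tag{A1}$$

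We assume $A_-/A\le u\le1$. This holds for $A_-<A_+$ and a sufficiently weak magnetic response, since then $u\to2A_-/A$.

Set $\alpha_S=1$, $I_k=M_k^2$, $z_+=|\psi_x|^2+(1-u)|\psi_y|^2$ and $z_-=u|\psi_y|^2$. Consider

$$F=\sum_\pm\left[(T-T_\pm)z_\pm+\frac{z_\pm^2}{2A_\pm}\right]+\tfrac12\left\|I-I^0-e_+z_+-e_-z_-\right\|^2. \tag{A2}$$

This has the required form, for three reasons.

1. By (16), $(I^0,e_\pm)=T_\pm-T_c$. The terms quadratic in $\psi$ alone therefore sum to $(T-T_c)|\psi|^2$.
2. The mixed terms are $-(I,e_+z_++e_-z_-)$, which is a coupling of type (3) for each moment. The purely magnetic terms are $\sum_kb_k(-I_k+I_k^2/2I_k^0)$ plus a constant.
3. The terms quartic in $\psi$ are a positive definite form in $|\psi_x|^2$ and $|\psi_y|^2$. Twice its diagonal coefficients are $A_+^{-1}+\|e_+\|^2$ and $(1-u)^2A_+^{-1}+u^2A_-^{-1}+\|e_++ud\|^2$, which are equal by (A1). The form is thus that of (3) with $\beta_1,\beta_2>0$, at the optimal relative phase $\pi/2$.

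Since $z_\pm\ge0$, every term of (A2) is minimised by
$$z_\pm=A_\pm\max(T_\pm-T,0),\qquad I=I^0+e_+z_++e_-z_-.$$
The condition $u\ge A_-/A$ ensures $|\psi_x|^2\ge0$. This point is therefore the global minimum as long as the prescribed intensities stay positive, and it reproduces all the data. If $b_k$ and $I_k^0$ are both scaled by $1-p/p_c$, the differences $T_\pm-T_c$ vanish linearly at $p_c$.

## Appendix B

We derive (24). Let $X(\mathbf r)$ be the fixed real symmetric matrix of local basal plane correlations, with eigenvalues $x_1,x_2$. In its eigenbasis the coupling (3) is

$$f_{SM}=\left(\alpha+\tfrac12\gamma\right)(x_1+x_2)|\psi|^2+\tfrac12\gamma(x_1-x_2)\left(|\psi_1|^2-|\psi_2|^2\right). \tag{B1}$$

Put $\tau(\mathbf r)=T_c-(\alpha+\gamma/2)(x_1+x_2)/\alpha_S$, $\bar\tau=\langle\tau\rangle$ and $A_0=\alpha_S^2/\beta_1$. A uniform chiral trial state gives $E\ge\frac12A_0(\bar\tau-T)^2$ for $T<\bar\tau$.

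For an upper bound we drop $K\ge0$ and use $|\psi\cdot\psi|\ge\big||\psi_1|^2-|\psi_2|^2\big|$. We then minimise at each point over $|\psi|^2$ and $|\psi_1|^2-|\psi_2|^2$ independently. The result is

$$0\le E-\tfrac12A_0(\bar\tau-T)^2\le\tfrac12A_0\left\langle(\tau-\bar\tau)^2\right\rangle+\frac{\gamma^2\left\langle(x_1-x_2)^2\right\rangle}{8\beta_2}. \tag{B2}$$

Let $h(T)$ be the middle expression. It stays bounded as $T\to-\infty$ in the fourth order functional. Since $E''=c$ increases to $A$ in this limit, we must have $A=A_0$.

Then $h''=c-A\le0$, so $h$ is concave and bounded, and $h'\to0$. On the other hand,
$$-h'(T)=\int\left[\max(T',T)-\bar\tau\right]d\mu(T')\;\longrightarrow\;A(\bar T-\bar\tau).$$
Hence $\bar T=\bar\tau$, which is (24). The domain pattern can shift and broaden the two transitions, but it cannot move their weighted mean.
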